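\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{The extremal functions for Bloch's constant are aperiodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang recently disproved the Ahlfors--Grunsky conjecture on Bloch's constant
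$B$. We show that no conjecture of the same kind can hold. No extremal function
is automorphic under a Fuchsian group of finite co-area, and none approaches a
periodic function along a sequence of disc automorphisms. Nevertheless $B$ is
the infimum over closed translation surfaces. We also prove that every extremal
$f$ has only simple critical points $c$, each touching a schlicht disc of radius
$B$, and satisfies $1/f'(z)=\sum_c 1/\bigl(f''(c)(z-c)\bigr)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be holomorphic on the unit disc $\D$. A \emph{schlicht disc} of $f$ is
a disc onto which $f$ maps some subdomain of $\D$ bijectively, and $\beta(f)$
denotes the supremum of the radii of such discs. Bloch's constant $B$ is the
infimum of $\beta(f)$ subject to $f'(0)=1$. We call $f$ \emph{extremal} if
$f'(0)=1$ and $\beta(f)=B$. Extremal functions exist, by Landau's
normalisation~\cite{Landau} and a normal family argument.

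The lower bound $\sqrt3/4$ of Ahlfors~\cite{Ahlfors} was raised slightly by
Bonk~\cite{Bonk} and Chen--Gauthier~\cite{CG}, and then to $0.4483$ by
Wikstr\"om~\cite{Wik}. Further improvements, up to $0.4528$, are reported
in~\cite{MW}. Ahlfors and Grunsky~\cite{AG} obtained $B\le0.47186\ldots$ from a
function whose Riemann surface is tiled by equilateral triangles, and
conjectured that this function is extremal. Several local minimality results
supported them~\cite{Yamada,BV}. However, Zhang~\cite{Zhang} has shown that
shearing one strip of the surface improves it, and that $B$ is smaller than the
conjectured value by at least $1.3\cdot10^{-9}$.

This leaves the problem without a candidate, and little is known about the true
extremals. Robinson~\cite{Robinson} showed that the unit circle is their natural
boundary, and Yanagihara~\cite{Yan} gave necessary conditions for extremality.
The natural next guess is that another symmetric surface is extremal. We prove
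that this is false, even locally and asymptotically.

Say that $h$ is \emph{automorphic} under a Fuchsian group $\Gamma$ if
\[
 h\circ\gamma=a_\gamma h+b_\gamma,\qquad |a_\gamma|=1,\qquad \gamma\in\Gamma .
\]
Call $h$ \emph{periodic} if it is holomorphic, non-constant and automorphic under
a cocompact group. The Ahlfors--Grunsky function is periodic. Our main theorem
concerns all extremal functions.

\begin{theorem}\label{thm:main}
Let $f_n$ be extremal functions, not necessarily distinct, let $\phi_n$ be
automorphisms of $\D$, and let $b_n\in\C$. If $f_n\circ\phi_n+b_n\to h$ locally
uniformly, then $h$ is not periodic.
\end{theorem}

Thus an extremal surface contains no large, nearly exact patch of a given
periodic surface, however far from the origin one looks. The competitors
in~\cite{Zhang} are periodic or agree with the Ahlfors--Grunsky surface on a
half-plane, so they are not extremal either.

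In contrast, the type of branching predicted by Ahlfors and Grunsky is correct.
We say that $c\in\D$ \emph{touches} a schlicht disc if it lies in the closure of
the corresponding subdomain.

\begin{theorem}\label{thm:crit}
Let $f$ be extremal and let $\Sigma$ be the set of zeros of $f'$. Every
$c\in\Sigma$ is a simple zero and touches a schlicht disc of radius exactly $B$.
Moreover,
\begin{equation}\label{eq:EL}
 \sum_{c\in\Sigma}\frac1{|c^2f''(c)|}\le\frac1B,
 \qquad
 \frac1{f'(z)}=\sum_{c\in\Sigma}\frac1{f''(c)(z-c)}
 \quad(z\in\D\setminus\Sigma).
\end{equation}
Almost every point of $\partial\D$ is a non-tangential limit of critical points.
The inverse of $f$ has no logarithmic singularity, and $f$ is not automorphic
under any parabolic transformation.
\end{theorem}

\begin{corollary}\label{cor:auto}
No extremal function is automorphic under a Fuchsian group of finite co-area.
\end{corollary}

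Indeed, such a group is either cocompact or contains a parabolic element.

Periodic surfaces do come arbitrarily close to being extremal. Let $\omega\ne0$
be a holomorphic $1$-form on a closed Riemann surface $X$ of genus at least two.
Let $\beta(\omega)$ be the largest distance, in the flat metric $|\omega|$, from
a point of $X$ to the zeros of $\omega$. Let $\|\omega\|$ be the maximum of the
ratio of $|\omega|$ to the hyperbolic metric of curvature $-4$.

\begin{theorem}\label{thm:closed}
$B=\inf_{(X,\omega)}\beta(\omega)/\|\omega\|$, and the infimum is not attained.
\end{theorem}

Two ideas in the proof of Theorem~\ref{thm:main} come from Zhang's treatment of
the equilateral surface. The first is a deformation that changes circumradii
only to second order. The second is the detection of its first variation at the
boundary. The strips we use are the train tracks of Kenyon and
Schlenker~\cite{KS}. Two further ingredients are needed. A general periodic
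surface has no strip to shear, and we then obtain a deformation from a dimension
count on an infinite cyclic cover. Also, a deformation made far from the origin
gains so little that the second-order error cannot be absorbed by rescaling. We
remove that error by a contraction which acts only locally. No numerical
computation is used.

Section~\ref{sec:norm} contains two basic estimates. Sections~\ref{sec:var}
and~\ref{sec:bdry} prove Theorem~\ref{thm:crit}. Section~\ref{sec:flex}
constructs the deformations, Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:closed} proves
Theorem~\ref{thm:closed}. Open questions are listed in Section~\ref{sec:open}.

\section{Normalisation, and two estimates}\label{sec:norm}

Composing with automorphisms gives $\beta(f)\ge B(1-|z|^2)|f'(z)|$ for all $f$
and $z$. If $f$ is extremal, then $(1-|z|^2)|f'(z)|$ is therefore largest at the
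origin, and so $f''(0)=0$.

Our competitors are non-constant quasiregular maps $F\colon\Omega\to\C$. Such a
map is a holomorphic function composed with a quasiconformal homeomorphism. Let
$r_F(x)$ be the supremum of the radii of discs centred at $F(x)$ onto which $F$
maps a neighbourhood of $x$ homeomorphically, and put $\beta(F)=\sup r_F$. A
\emph{branch point} is a point near which $F$ is not injective; there we put
$r_F=0$. An \emph{exit} from $x$ is a path that starts at $x$ and either ends at
a branch point or leaves every compact subset of $\Omega$.

\begin{lemma}\label{lem:exit}
\begin{enumerate}
\item[(i)] If $|F-F(x)|\le\rho$ on some exit from $x$, then $r_F(x)\le\rho$.
\item[(ii)] If $F$ is holomorphic and $r_F(x)<\infty$, then some exit from $x$,
called \emph{radial}, is mapped injectively onto a segment of length $r_F(x)$.
\item[(iii)] If $f$ is holomorphic and $|F-f|\le\varepsilon$, then
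$\beta(F)\le\beta(f)+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the path stays in a compact part of a domain on which $F$ is
injective. (ii) Lift the radius that ends at a singular point of the inverse
branch. (iii) Suppose $F$ maps a closed Jordan domain homeomorphically onto
$\overline{D(w,\rho)}$. By the argument principle, $f$ takes each value in
$D(w,\rho-\varepsilon)$ exactly once there.
\end{proof}

Let $G$ be $\D$ or the upper half-plane $\HH$. Fix $z_0\in G$, let $g$ be the
Green function with pole $z_0$, and let $\varrho$ be the conformal radius at
$z_0$, that is, $1-|z_0|^2$ or $2\Imag z_0$. The next lemma is a form of
Dirichlet's principle.

\begin{lemma}\label{lem:green}
Let $\Omega\subset G$ be simply connected and contain $z_0$. Let $F$ be
quasiregular on $\Omega$ and holomorphic near $z_0$, with Beltrami coefficient
$|\mu|\le\frac12$, and put $\mu=0$ off $\Omega$. Let $u$ be real and locally
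Lipschitz on $\overline G\setminus\{z_0\}$, zero off $\Omega$, and equal to $g$
near $z_0$ and outside a bounded set. Then
\[
 \beta(F)\ge B\varrho\,|F'(z_0)|\,e^{-E/2\pi},\qquad
 E=\int_G\Bigl(\frac{4|u_{\bar z}-\mu u_z|^2}{1-|\mu|^2}-|\nabla g|^2\Bigr)dA .
\]
\end{lemma}

\begin{proof}
Let $\varphi\colon\Omega\to\D$ be quasiconformal with coefficient $\mu$ and
$\varphi(z_0)=0$, and put $\kappa=\log(\varrho|\varphi'(z_0)|)$. Since
$F\circ\varphi^{-1}$ is holomorphic,
$\beta(F)\ge B\varrho|F'(z_0)|e^{-\kappa}$.

For large $T$, the Dirichlet integral of $u\circ\varphi^{-1}$ outside
$\varphi(\{g\ge T\})$ is $2\pi T+E$. The omitted set contains a disc of radius
$e^{\kappa-T+o(1)}$ about $0$. The function equals $T$ on the boundary of that set
and tends to $0$ at $\partial\D$. Hence
\[
 2\pi T+E\ge\frac{2\pi T^2}{T-\kappa+o(1)}=2\pi(T+\kappa)+o(1),
\]
and so $\kappa\le E/2\pi$.
\end{proof}

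We shall use the lemma together with the expansion
\begin{equation}\label{eq:expand}
 \frac{4|u_{\bar z}-\mu u_z|^2}{1-|\mu|^2}
 =|\nabla u|^2-8\Real(\mu u_z^2)+O\bigl(|\mu|^2|\nabla u|^2\bigr).
\end{equation}

\section{The first variation}\label{sec:var}

In this section and the next, $f$ is extremal. Let $\mathcal V$ be the space of
smooth functions $V$ on $\overline\D$ for which $\db V$ has compact support in
$\D\setminus(\Sigma\cup\{0\})$. Put
\[
 \Lambda(V)=V'(0)+\frac1\pi\int_\D\frac{\db V}{z^2f'}\,dA .
\]
For small $t>0$ the map $f+tV$ is quasiregular, with $\mu=t\db V/f'+O(t^2)$.
Lemma~\ref{lem:green} with $u=g=-\log|z|$ gives
\begin{equation}\label{eq:first}
 \beta(f+tV)\ge B\bigl(1+t\Real\Lambda(V)+O(t^2)\bigr).
\end{equation}
By Lemma~\ref{lem:exit}(iii), applied to unimodular multiples of $V$,
\begin{equation}\label{eq:bounded}
 |\Lambda(V)|\le\|V\|_\infty/B .
\end{equation}
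If $V$ has compact support in $\D$ and is constant near $0$, then Stokes' theorem
and $f''(0)=0$ give
\begin{equation}\label{eq:res}
 \Lambda(V)=-\sum_{c\in\Sigma}\Res_c\frac{V}{z^2f'} .
\end{equation}

\begin{proposition}\label{prop:simple}
Every $c\in\Sigma$ is a simple zero of $f'$ and touches a schlicht disc of radius
$B$.
\end{proposition}

\begin{proof}
Suppose that $c$ has order $k\ge2$. Take $V=(z-c)^{k-1}\chi$, where $\chi$ is a
cut-off equal to $1$ near $c$. As the support of $\chi$ shrinks,
$\|V\|_\infty\to0$, while \eqref{eq:res} remains a fixed non-zero number. This
contradicts \eqref{eq:bounded}.

Next suppose that $c$ touches no schlicht disc of radius $B$. We claim that there
are $\varepsilon>0$ and a neighbourhood $N$ of $c$ such that
$|f(p)-f(x)|\le B-\varepsilon$ whenever $p\in N$ lies on a radial exit from $x$.
If not, there are such pairs with $p_j\to c$ and $|f(p_j)-f(x_j)|\to B$. A
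subsequence of the inverse branches through $x_j$ converges on a disc of radius
$B$. A short piece of the exit just before $p_j$ stays in a small neighbourhood of
$c$. The limit is therefore an inverse branch of $f$ which tends to $c$ along a
radius. This contradiction proves the claim.

Shrink $N$ so that $r_f\le B/2$ on $N$ and $c$ is the only point of
$\Sigma\cup\{0\}$ in $\overline N$. Let $V$ be supported in $N$ and constant near
$c$. Radial exits for $f$ are exits for $f+tV$, so Lemma~\ref{lem:exit}(i) gives
$\beta(f+tV)\le B$ for small $t$. By \eqref{eq:first}, $\Real\Lambda(V)\le0$.
This is impossible for $V(c)=-c^2f''(c)$, since then $\Lambda(V)=1$.
\end{proof}

By \eqref{eq:bounded} and the Hahn--Banach theorem, $\Lambda(V)=\int V\,d\nu$ for
a complex measure $\nu$ on $\overline\D$ with $\|\nu\|\le1/B$. By \eqref{eq:res},
\begin{equation}\label{eq:nu}
 \nu=\nu_a+\nu_b,\qquad \nu_a=-\sum_{c\in\Sigma}\frac{\delta_c}{c^2f''(c)},
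\end{equation}
where $\nu_b$ is carried by $\partial\D$. This proves the inequality in
\eqref{eq:EL}.

Write $\Ca\nu(\zeta)=\int d\nu(z)/(z-\zeta)$. We test with $V=1/(z-\zeta)$,
multiplied by a cut-off vanishing near $\zeta$ when
$\zeta\in\D\setminus(\Sigma\cup\{0\})$. The Cauchy--Pompeiu formula gives
\begin{equation}\label{eq:cauchy}
 1+\zeta^2\,\Ca\nu(\zeta)=
 \begin{cases}1/f'(\zeta),&\zeta\in\D\setminus\Sigma,\\ 0,&|\zeta|>1.\end{cases}
\end{equation}

\section{The boundary term}\label{sec:bdry}

We show that $\nu_b=0$. The identity map satisfies an inequality like
\eqref{eq:bounded} and has a non-zero boundary term, so an argument beyond the
first variation is needed.

\begin{lemma}\label{lem:bulge}
The set of points of $\partial\D$ at which $f'$ has a finite non-tangential limit
has measure zero.
\end{lemma}

\begin{proof}
Suppose not. By the theorems of Privalov and Egorov, there is a set
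$I\subset\partial\D$ of positive length $|I|$ on which the limit is bounded away
from $0$ and $\infty$, and is attained uniformly in Stolz angles of each fixed
aperture. Fix $0<\eta<\frac14$. Divide the circle into arcs of length $\delta$,
and let $\delta\to0$. At least $|I|/\delta$ of the arcs meet $I$. For each such
arc $J$ we have $f'=a_J(1+o(1))$, with $a_J$ constant, on the box
\[
 Q_J=\{r\zeta:\zeta\in J,\ 1-\delta\le r\le1-\eta\delta\}.
\]
The estimate is uniform in $J$. Thus $f$ maps $Q_J$ injectively onto an
approximate rectangle.

Let $\sigma_J$ be the open outer side of $Q_J$. To the disc
$\D'=\{|z|<1-\eta\delta\}$ attach, along each $\sigma_J$ by means of $f$, the
plane region between $f(\sigma_J)$ and the outward semicircle with the same
endpoints. The result is a simply connected Riemann surface $Y$, on which $f$
extends to a bounded holomorphic function $F$. The endpoints of $\sigma_J$ are
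not in $Y$.

Let $g_Y$ be the Green function of $Y$ with pole $0$. The function
$g_Y-\log((1-\eta\delta)/|z|)$ is harmonic and non-negative on $\D'$. In
particular $g_Y\ge\delta/4$ at the centre of $Q_J$. By Harnack's inequality,
$g_Y\ge c\delta$ on the middle third of $\sigma_J$, with $c>0$ absolute. The mean
value inequality now shows that the logarithm of the conformal radius of $Y$ at
$0$ is at least $(c'|I|-2\eta)\delta$, with $c'>0$ absolute. If $\eta$ was chosen
small enough, then $\beta(F)\ge B+c''\delta$ with $c''>0$ independent of $\delta$.

On the other hand, let $F$ map $\Delta\subset Y$ bijectively onto $D(w,\rho)$,
where $B\le\rho\le2B$, and let $p\in\Delta\cap\sigma_J$. Followed from $p$ in
either direction, the closed arc $f(\overline{\sigma_J})$ must reach
$\partial D(w,\rho)$, because the endpoints of $\sigma_J$ are not in $Y$. Hence
$f(p)$ is within $o(\delta)$ of a chord of length $O(\delta)$, and so
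$|f(p)-w|\ge\rho-o(\delta)$. The part of $\Delta$ over a concentric disc of
radius $\rho-o(\delta)$ therefore misses every $\sigma_J$. It is too large for an
attached region, so it lies in $\D'$. Thus $\beta(F)\le B+o(\delta)$, a
contradiction.
\end{proof}

We need one result on Cauchy transforms. If $\kappa$ is a finite complex measure,
and $|\Ca\kappa|\ge\lambda$ on a continuum $K$ disjoint from its support, then
\begin{equation}\label{eq:tolsa}
 \operatorname{diam}K\le C\|\kappa\|/\lambda
\end{equation}
with $C$ absolute. Indeed, $K$ has analytic capacity at least
$\frac14\operatorname{diam}K$. By Tolsa's theorem it carries a positive measure of
comparable mass, with linear growth and $L^2$-bounded Cauchy transform, and the
weak $(1,1)$ inequality for that measure gives \eqref{eq:tolsa};
see~\cite[Chapters 2, 4 and 6]{Tolsa}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For polynomials $p$ we have $\int p\,d\nu=p'(0)$. Both this functional and
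integration against $\nu_a$ are represented by absolutely continuous measures on
$\partial\D$. By the theorem of F.~and M.~Riesz, $\nu_b$ is absolutely continuous.

Suppose that $\nu_b\ne0$. Then the following holds on a set of points
$\zeta_0\in\partial\D$ of positive measure: $\zeta_0$ is a Lebesgue point of the
density of $\nu_b$, the density is non-zero there, and
$|\nu_a|(D(\zeta_0,r))=o(r)$. Fix such a point, and let $T_\delta$ be the part of
a Stolz angle at $\zeta_0$ where $\delta/2\le|\zeta-\zeta_0|\le2\delta$. With
$\zeta^*=1/\bar\zeta$, \eqref{eq:cauchy} gives
\[
 1/f'(\zeta)=\zeta^2\bigl(\Ca\nu(\zeta)-\Ca\nu(\zeta^*)\bigr)+o(1),
 \qquad\zeta\in T_\delta,\quad\delta\to0 .
\]
The contribution of $\nu_b$ is $\zeta^2$ times the Poisson integral of
$\bar z\,d\nu_b$, so it tends to some $a\ne0$. Let $\kappa_\delta$ be the
restriction of $\nu_a$ to $D(\zeta_0,4\delta)$. The rest of $\nu_a$ contributes
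\[
 O\Bigl(\delta\int_{|z-\zeta_0|\ge4\delta}\frac{d|\nu_a|(z)}{|z-\zeta_0|^2}\Bigr)=o(1),
\]
and $\Ca\kappa_\delta(\zeta^*)=O(\|\kappa_\delta\|/\delta)=o(1)$. Hence
\[
 1/f'=a+\zeta^2\,\Ca\kappa_\delta+o(1)\quad\text{on }T_\delta .
\]

Suppose that $|f'(\zeta)|>2/|a|$ at a point of a narrower Stolz angle with
$|\zeta-\zeta_0|=\delta$. By the maximum principle, the same inequality holds on
a continuum in $T_\delta$ of diameter at least $c\delta$. There
$|\Ca\kappa_\delta|\ge|a|/3$, which contradicts \eqref{eq:tolsa} for small
$\delta$. So $f'$ is bounded in a Stolz angle at $\zeta_0$. By Plessner's
theorem, $f'$ has finite non-tangential limits on a set of positive measure,
contrary to Lemma~\ref{lem:bulge}. Thus $\nu_b=0$.

By \eqref{eq:nu}, the left side of \eqref{eq:cauchy} now equals
\[
 1+\sum_c\frac{\zeta+c}{c^2f''(c)}+\sum_c\frac1{f''(c)(\zeta-c)} .
\]
It vanishes near infinity, so its polynomial part is zero. This proves
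\eqref{eq:EL}, and shows that the series there vanishes for $|z|>1$. Brown,
Shields and Zeller~\cite{BSZ} proved that if a non-trivial series
$\sum\alpha_c/(z-c)$, with $\sum|\alpha_c|<\infty$ and poles forming a discrete
set in $\D$, vanishes for $|z|>1$, then its poles accumulate non-tangentially at
almost every boundary point.

Finally, \eqref{eq:EL} implies $1/f'\in L^1(\D)$. A logarithmic singularity would
give a univalent map $\psi\colon\HH\to\D$ with $f(\psi(\tau))=w+\rho e^{i\tau}$.
A parabolic symmetry would give a M\"obius map $\psi\colon\HH\to\D$ such that
$k=(f\circ\psi)'$ satisfies $k(\tau+1)=ak(\tau)$ with $|a|=1$. Since
$|k|\le1/(2\Imag\tau)$, the Fourier expansion of $k$ would then contain only
decaying terms. In both cases $(f\circ\psi)'$ decays exponentially in the
half-strip $|\Real\tau|<1$, $\Imag\tau>1$. By the distortion theorem, $|\psi'|$
decays at most polynomially there. Therefore
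\[
 \int_\D\frac{dA}{|f'|}\ge\int_\HH\frac{|\psi'|^3}{|(f\circ\psi)'|}\,dA=\infty ,
\]
a contradiction.
\end{proof}

\section{Flexes of a periodic surface}\label{sec:flex}

From now on $h$ is a periodic function on $\HH$ with $\beta(h)\le1$, and $\Sigma$
is the zero set of $h'$. Passing to a subgroup of finite index, we take $\Gamma$
torsion-free. The metric $|h'||dz|$ descends to the closed surface $\HH/\Gamma$.
It is flat except for cone angles of at least $4\pi$ at $\Sigma$, and
$\Sigma\ne\emptyset$ by Gauss--Bonnet. The resulting \emph{flat distance} $d$ on
$\HH$ is CAT(0) and is quasi-isometric to the hyperbolic distance;
see~\cite{BH}. Also $r_h(x)=d(x,\Sigma)$.

We use the Delaunay decomposition~\cite{Bowditch,MS}. This is a
$\Gamma$-invariant decomposition of $\HH$ into compact cells $P$ with vertex set
$\Sigma$. Each cell is mapped isometrically by $h$ onto a convex polygon
inscribed in the boundary of a schlicht disc $D(w_P,R_P)$. Cells sharing an edge
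have different discs. We have $R_P\le1$, and we call $P$ \emph{tight} if $R_P=1$.
For a vertex $v$ of $P$, put $n(P,v)=h(v)-w_P$.

A \emph{flex} is a function $V\colon\Sigma\to\C$ whose differences along edges
are bounded, such that for each tight cell $P$ there is $V_P\in\C$ with
\begin{equation}\label{eq:flex}
 \Real\bigl((V(v)-V_P)\,\overline{n(P,v)}\bigr)=0
 \quad\text{for all vertices $v$ of }P .
\end{equation}
The numbers $V(v)-V_P$ are then uniformly bounded, since the vectors $n(P,v)$
span the plane and there are finitely many cells modulo $\Gamma$.

\begin{proposition}\label{prop:flex}
There is a flex $V\not\equiv0$ that vanishes at the vertices of all cells meeting
some hyperbolic half-plane.
\end{proposition}

\begin{proof}
We construct the differences $\theta(vv')=V(v')-V(v)$. An antisymmetric function
$\theta$ on oriented edges determines $V$, up to a constant, provided that its sum
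around each cell is zero. It suffices to find a bounded $\theta\not\equiv0$ of
this kind that satisfies \eqref{eq:flex} and vanishes on all cells meeting a
half-plane.

\emph{Case 1: every cell is tight.} If $P$ and $P'$ share the edge $vv'$, then
$w_P+w_{P'}=h(v)+h(v')$, so $n(P',v')=-n(P,v)$. Join the corner $(P,v)$ to the
corner $(P',v')$. This makes the set of corners into a graph in which every
vertex has degree two. Let $\tau$ be a component of this graph. Put
$m(P,v)=i\,n(P,v)$ for corners in $\tau$, and $m(P,v)=0$ otherwise. Then
\[
 \theta(vv')=m(P,v')-m(P,v)
\]
is the same for the two cells adjacent to $vv'$. It sums to zero around each cell
and satisfies \eqref{eq:flex}. It is not identically zero, because the vectors
$n(P,v)$ of a cell are distinct and non-zero.

The stabiliser of $\tau$ in $\Gamma$ acts freely on $\tau$ with finitely many
orbits. So either $\tau$ is finite or its stabiliser is infinite cyclic. In both
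cases the cells with a corner in $\tau$ lie within bounded distance of a
hyperbolic geodesic, and hence avoid a half-plane.

\emph{Case 2: some cell is not tight.} Let $\Gamma_0$ be the kernel of a
surjection $\Gamma\to\Z$, so that $\HH/\Gamma_0$ is an infinite cyclic cover of
$\HH/\Gamma$. Choose one lift to this cover of each cell of $\HH/\Gamma$. Let
$\mathcal P_N$ consist of $N$ consecutive translates of these lifts.

We look for $\theta$ with $\theta(\gamma e)=a_\gamma\theta(e)$ for
$\gamma\in\Gamma_0$, supported on the edges whose two adjacent cells both lie
over $\mathcal P_N$. If $\HH/\Gamma$ has $\mathsf E$ edges, there are at least
$2N\mathsf E-C$ real unknowns, with $C$ independent of $N$. A cell with $k$ sides
imposes two real linear conditions for the sum to vanish. If it is tight,
\eqref{eq:flex} imposes $k-2$ more. So a tight cell imposes at most $k$
conditions, and any other cell at most $k-1$. The numbers $k$ add up to
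$2\mathsf E$ over $\HH/\Gamma$, so there are at most $N(2\mathsf E-1)$
conditions. For $N>C$ there is a non-zero solution. It is bounded because
$|a_\gamma|=1$.

The surface $\HH/\Gamma_0$ contains a closed hyperbolic geodesic, and a distant
translate of it misses the cells of $\mathcal P_N$. Let $\ell$ be a lift of this
translate to $\HH$. Then $\theta$ vanishes on every cell meeting $\ell$. Keep
$\theta$ on a side of $\ell$ where it is not identically zero, and replace it by
zero on the other side.
\end{proof}

Triangulate the cells $\Gamma$-invariantly by diagonals. Extend a flex $V$ to
$\HH$ as a real-affine function of $h$ on each triangle. Then, within a small
fixed flat distance (less than $\frac12$) of each vertex $v$, multiply $V-V(v)$ by
a fixed radial cut-off vanishing near $v$. The extended function is Lipschitz for
$d$ and constant near each vertex. In particular, the Beltrami differential
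$\mu_V=\db V/h'$ is bounded.

\begin{lemma}\label{lem:gain}
Let $\xi\in\partial\HH$. There are a flex $V$ and a M\"obius coordinate on $\HH$,
in which $\xi=\infty$, such that $\supp V$ is bounded and
$\Real\int_\HH\mu_V\,dA<0$.
\end{lemma}

\begin{proof}
Take $V$ from Proposition~\ref{prop:flex}, in any coordinate in which its support
is bounded. The function
\[
 q(z)=\frac1\pi\int_\HH\Bigl(\frac{\mu_V(\zeta)}{z-\zeta}
       +\frac{\overline{\mu_V(\zeta)}}{z-\bar\zeta}\Bigr)dA(\zeta)
\]
is continuous, satisfies $\db q=\mu_V$ in $\HH$, and is holomorphic near $\infty$
with $q(\infty)=0$. For large real $x$,
\[
 q'''(x)=-\frac{12}\pi\Phi(x),\qquad
 \Phi(x)=\Real\int_\HH\frac{\mu_V(\zeta)}{(\zeta-x)^4}\,dA(\zeta).
\]
Suppose that $\Phi(x)=0$ for all large $x$. Then $q=0$ near $\infty$. The function
$V-h'q$ is holomorphic in $\HH$ by Weyl's lemma and vanishes near $\infty$, so it
vanishes identically. This forces $V=0$ on $\Sigma$, a contradiction.

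Thus $\Phi\ne0$ on an interval of large $x$. The orbit $\Gamma\xi$ is dense, so
this interval contains a point $x=\gamma\xi$ with $\gamma\in\Gamma$. The flex
$a_\gamma^{-1}V\circ\gamma$ has Beltrami differential $\gamma^*\mu_V$. In the
coordinate $-1/(\gamma(z)-x)$ its support is bounded, and the real part of the
integral of its Beltrami differential is $\Phi(x)$. Change the sign of the flex
if necessary.
\end{proof}

The local contraction will be built from \emph{straight lines}, by which we mean
bi-infinite flat geodesics missing $\Sigma$.

\begin{lemma}\label{lem:lines}
There is $C_0>1$ with the following property. Through every
$p\in\HH\setminus\Sigma$ pass two straight lines that meet at an angle of at least
$\pi/4$ and lie in the disc $|z-p|\le C_0\Imag p$.
\end{lemma}

\begin{proof}
Only countably many directions at $p$ lead to $\Sigma$. So we can choose three
straight lines through $p$ with mutual angles at least $\pi/4$. By the CAT(0)
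inequality, any two of the six resulting rays together form a quasi-geodesic with
uniform constants. By the Morse lemma~\cite[III.H.1.7]{BH}, their endpoints on
$\partial\HH$ are seen from $p$ at a hyperbolic angle of at least some fixed
$\alpha>0$. Hence at most one endpoint is seen at an angle less than $\alpha/2$
from $\infty$. Discard the line with that endpoint. Each remaining ray stays
within bounded distance of a hyperbolic ray from $p$ whose direction differs from
the upward vertical by at least $\alpha/2$. This gives the bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Suppose that Theorem~\ref{thm:main} fails. After rescaling and passing to $\HH$,
we have functions $f_n\to h$, with $h$ periodic, and points $z_n$ such that
\begin{equation}\label{eq:zn}
 \beta(f_n)=1,\qquad 2\Imag z_n\,|f_n'(z_n)|=1/B .
\end{equation}
By Rouch\'e's theorem, $\beta(h)\le1$. If a subsequence of $z_n$ converges to a
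point $z_*\in\HH$, then $h$ itself satisfies \eqref{eq:zn} at every point of
$\Gamma z_*$. In that case we take $f_n=h$ and choose $z_n$ in this orbit. So we
may always assume that $z_n\to\xi\in\partial\HH$. By Lemma~\ref{lem:gain} we may
take $\xi=\infty$ and fix a flex $V$ with bounded support and
\[
 \Real\int_\HH\mu_V\,dA=-m<0 .
\]

Constants $C$, including those in $O$-terms, depend only on $h$ and $V$. We use
parameters
\[
 \delta=\varepsilon t,\qquad s=Kt^2 .
\]
The constants $K$ and $\varepsilon$ are fixed in Steps 2 and 3 and depend only on
$h$ and $V$. After that $t>0$ is taken small, and finally $n$ is taken large.

\emph{Step 1: the competitor.} Fix a $\Gamma$-invariant discrete set
$\mathcal N\subset\HH\setminus\Sigma$ that is $\frac1{100}$-dense for $d$. Choose
$M$ so that the box $\{|\Real z|<M,\ \Imag z<M\}$ contains the closure of
$\supp V$, and also the parts in $\HH$ of the discs $|z-p|\le C_0\Imag p$ for all
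$p\in\mathcal N$ with $d(p,\supp V)\le3$. We discard a thin rectangle and put
\[
 \Omega=\HH\setminus\bigl([-M,M]\times(0,\delta]\bigr).
\]
Let $Y$ be the compact set of points within flat distance $2$ of
$\supp V\cap\{\Imag z\ge\delta\}$.

For each $p\in\mathcal N$ with $d(p,Y)\le1$, take the two lines of
Lemma~\ref{lem:lines}. Let $J$ be the total number of these lines. The points $p$
are uniformly separated in the hyperbolic metric, lie in the box, and satisfy
$\Imag p\ge\delta/C$. Hence
\begin{equation}\label{eq:count}
 J\le C/\delta,\qquad \sum_p(\Imag p)^2\le C .
\end{equation}
In particular $sJ\le CKt/\varepsilon$, so we may assume $sJ\le\frac1{10}$.

Each line $\ell$, through $p$ say, separates $\HH$, and one of its sides lies in
$|z-p|\le C_0\Imag p$. Let $e_\ell$ be the unit normal to $h(\ell)$ pointing to
that side, and put $L_\ell(w)=\Real\bigl(\bar e_\ell(w-h(p))\bigr)$. Let $U_\ell$
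be the component of $\{L_\ell\circ h>0\}$ with $p$ on its boundary. It does not
meet $\ell$, so it lies in the same disc. For $f=h$ or $f=f_n$ define
\[
 W[f]=-\sum_\ell e_\ell\,\bigl(L_\ell\circ f-\tfrac1{100}\bigr)_+\mathbf 1_{U_\ell},
\]
and put
\[
 F=h+tV+sW[h]\ \text{ on }\HH,\qquad F_n=f_n+tV+sW[f_n]\ \text{ on }\Omega .
\]
On $\Omega$ we have $F_n=f_n$ outside the compact set
$Z=[-M,M]\times[\delta,M]$.

For large $n$ we have $L_\ell\circ f_n<\frac1{100}$ on $Z\cap\partial U_\ell$.
Near each point of $\Omega$, therefore, $W[f_n]=\Psi\circ f_n$, where $\Psi$ is a
sum of some of the maps $-e_\ell(L_\ell-\frac1{100})_+$. The differential of
$-\Psi$ is a sum of at most $J$ orthogonal projections. So
\begin{equation}\label{eq:contract}
 \mathrm{id}+s\Psi\ \text{ is a homeomorphism of $\C$ that does not increase lengths.}
\end{equation}
Since $V$ is constant near the zeros of $h'$, we have $|\nabla V|\le C|f_n'|$ on
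$Z$ for large $n$. Thus $F_n$ is quasiregular. Its Beltrami coefficient is
supported in $Z$ and satisfies
\begin{equation}\label{eq:mun}
 \mu_n=t\,\frac{\db V}{f_n'}+O\Bigl(t^2+s\sum_\ell\mathbf 1_{U_\ell}\Bigr),
 \qquad|\mu_n|\le\tfrac12 .
\end{equation}
By \eqref{eq:contract}, every critical point of $f_n$ in $\Omega$ is a branch
point of $F_n$.

\emph{Step 2: $\beta(F_n)\le1$.} First let $x\in\Omega\setminus Y$. Take a radial
exit from $x$ for $f_n$, and stop it if it leaves $\Omega$. Its $f_n$-length is at
most $1$. On $Y$, the ratio $f_n'/h'$ tends to $1$ uniformly outside arbitrarily
small discs about finitely many points. So for large $n$, independently of $x$,
the exit does not meet $\supp V$. By \eqref{eq:contract} its $F_n$-length is at
most $1$, and hence $r_{F_n}(x)\le1$.

Now let $x\in Y$. We claim that there is a flat segment $\gamma$ from $x$ to a
vertex $v$ on which
\begin{equation}\label{eq:claim}
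 |F-F(x)|\le\sqrt{1-t^2}.
\end{equation}
Along a flat segment with unit direction $u$, the derivative of $F$ differs from
$u$ by at most $Ct+sJ\le\frac15$. Hence $|F-F(x)|$ increases along the segment,
and it suffices to check \eqref{eq:claim} at $v$. If $d(x,\Sigma)\le\frac12$, the
nearest vertex will do.

Otherwise, let $x$ have barycentric coordinates $\lambda_j$ in a triangle
$v_1v_2v_3$ of a cell $P$. The map $H=h+tV$ satisfies
$H(x)=\sum\lambda_jH(v_j)$. So for every $a\in\C$,
\[
 \min_j|H(v_j)-H(x)|^2\le\sum_j\lambda_j|H(v_j)-H(x)|^2
 \le\sum_j\lambda_j|H(v_j)-a|^2 .
\]
If $P$ is tight, take $a=w_P+tV_P$. By \eqref{eq:flex} the right side is at most
$1+Ct^2$. If $P$ is not tight, take $a=w_P+tV(v_1)$. The right side is then less
than $1$ for small $t$, as there are finitely many values of $R_P$. Let $v$ attain
the minimum, let $\gamma$ be the segment from $x$ to $v$, and put
$y=h(v)-h(x)$ and $b=V(v)-V(x)$. Then
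\[
 |y+tb|^2\le1+Ct^2,\qquad|b|\le C,\qquad|y|\ge\tfrac12 .
\]

We have $W[h](v)-W[h](x)=-Ay$, where $A=\sum_\ell\alpha_\ell\Pi_\ell$. Here
$\Pi_\ell$ is the orthogonal projection onto $\R e_\ell$, and
$\alpha_\ell\in[0,1]$ is the proportion of $\gamma$ on which the $\ell$-th term of
$W[h]$ is non-zero. In particular $|Ay|^2\le J\langle Ay,y\rangle$.

To bound $\langle Ay,y\rangle$ from below, let $x'$ be the point of $\gamma$ at
distance $\frac14$ from $x$. The flat disc of radius $\frac14$ about $x'$ is
schlicht, and $\gamma$ contains one of its diameters. Choose $p\in\mathcal N$
within $\frac1{100}$ of $x'$. One of the two lines through $p$, say $\ell$, makes
an angle of at least $\pi/8$ with $\gamma$. So $L_\ell\circ h$ has slope at least
$\frac13$ in absolute value along $\gamma$. On one side of $x'$, at distances
between $\frac18$ and $\frac14$, we therefore have
\[
 L_\ell\circ h\ge\tfrac1{24}-\tfrac1{100}>\tfrac1{100}.
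\]
These points lie in $U_\ell$, because the part of the disc where
$L_\ell\circ h>0$ is connected and has $p$ on its boundary. Thus
$\alpha_\ell\ge1/(8|y|)$ and $\langle Ay,y\rangle\ge|y|/72\ge1/144$. Consequently
\begin{align*}
 |F(v)-F(x)|^2&=|y+tb-sAy|^2\\
 &\le|y+tb|^2-2s\langle Ay,y\rangle+t^2|b|^2+2s^2|Ay|^2\\
 &\le1+C_1t^2-s/144,
\end{align*}
where $C_1$ depends only on $h$ and $V$. Taking $K=144(C_1+1)$ proves
\eqref{eq:claim}.

All these segments lie in one compact set, and $F_n\to F$ uniformly on its
intersection with $\Omega$. By Hurwitz's theorem, each of the finitely many
endpoints $v$ is a limit of critical points of $f_n$. For $x\in Y\cap\Omega$,
prolong $\gamma$ to such a critical point, and stop if it leaves $\Omega$. This is
an exit for $F_n$. By \eqref{eq:claim} and Lemma~\ref{lem:exit}(i),
$r_{F_n}(x)<1$ for large $n$, uniformly in $x$. Hence $\beta(F_n)\le1$.

\emph{Step 3: $\beta(F_n)>1$.} Let
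$g_n(z)=\log\bigl|(z-\bar z_n)/(z-z_n)\bigr|$ and $c_n=2\Imag z_n/|z_n|^2$. Since
$z_n\to\infty$, we have $g_n/c_n\to\Imag z$ in $C^1$ on bounded subsets of
$\overline\HH$. Let $\chi$ be a cut-off that vanishes on the discarded rectangle,
equals $1$ at distance at least $\delta$ from it, and has
$|\nabla\chi|\le1/\delta$. Apply Lemma~\ref{lem:green} to $F_n$ with
$u=\chi g_n$, and write $E_n$ for the resulting integral.

The region where $\chi\ne1$ has area $O(\delta)$, and there both $\nabla u$ and
$\nabla g_n$ are $O(c_n)$. On the rest of $Z$ we have
$u_z^2=-\frac14c_n^2(1+o(1))$. By \eqref{eq:count}, the areas of the sets $U_\ell$
have a bounded sum. So \eqref{eq:expand} and \eqref{eq:mun} give
\[
 \limsup_{n\to\infty}\frac{E_n}{c_n^2}
 \le2t\Real\int_\HH\mu_V\,dA+C_2(\delta+t^2+s)
 =-2mt+C_2\varepsilon t+C_2(1+K)t^2 .
\]
Take $\varepsilon=m/C_2$ and then $t$ small. The right side is negative, so
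$E_n<0$ for large $n$. As $F_n=f_n$ near $z_n$, Lemma~\ref{lem:green} and
\eqref{eq:zn} give $\beta(F_n)\ge e^{-E_n/2\pi}>1$. This contradicts Step 2 and
proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The branch points of $F_n$ are exactly those of $f_n$ in $\Omega$, with the same
local degrees. The proof therefore applies unchanged to Minda's
constants~\cite{Minda}, defined by requiring every zero of $f'$ to have
multiplicity at least a given integer. In particular, none of the upper bounds for
these constants that come from cocompact triangle groups is sharp.
\end{remark}

\section{Approximation by closed surfaces}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A primitive $h$ of the lift of $\omega$ to $\D$ is periodic. It satisfies
$\beta(h)=\beta(\omega)$ and $\max(1-|z|^2)|h'(z)|=\|\omega\|$. So
$\beta(\omega)/\|\omega\|\ge B$. Equality would produce a periodic extremal
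function, contrary to Theorem~\ref{thm:main}.

For the converse, let $f$ be extremal and fix $\rho<1$. Take a square grid of
small mesh $\varepsilon$ whose lines avoid the critical values of $f$. A
\emph{tile} is a component of the preimage of a closed square. The tiles meeting
$\{|z|\le\rho\}$ are compact and finite in number. Each is a branched cover of its
square, so it has equally many left, right, top and bottom sides.

Glue these tiles along the sides they share in $\D$. Among the remaining
\emph{free} sides there are as many left sides as right sides, and as many top
sides as bottom sides. Glue them in opposite pairs by translations, in any way.
This gives a closed Riemann surface $X_0$ on which $df$ is a holomorphic $1$-form.
Let $X\to X_0$ be a double cover branched at all endpoints of free sides. If
their number is odd, add one more branch point on a free side. Let $\omega$ be the
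pull-back of $df$. It has zeros, so $X$ has genus at least two.

The disc $\{|z|<\rho\}$ meets no free side, so it lifts holomorphically to $X$.
The Schwarz--Pick lemma gives $\|\omega\|\ge\rho$. From any point of a tile,
follow a radial exit for $f$. Within flat distance $B$ it reaches a critical point
or a free side. In the second case an endpoint of that side is within distance
$\varepsilon$. All these points lift to zeros of $\omega$, so
$\beta(\omega)\le B+\varepsilon$. Now let $\varepsilon\to0$ and $\rho\to1$.
\end{proof}

\section{What is not proved}\label{sec:open}

We do not determine $B$, and we do not improve its numerical bounds. The results
show that its value cannot be read off from any single automorphic function of
finite co-area.

\emph{Completeness.} Theorem~\ref{thm:crit} excludes multiple branch points,
logarithmic singularities and a boundary term in \eqref{eq:EL}. It does not
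exclude every finite asymptotic value. We expect each extremal function to be a
branched covering of the whole plane.

\emph{Symmetry.} We do not know whether the extremal function is unique up to the
obvious normalisations, or whether its symmetry group is finite. The count in
Proposition~\ref{prop:flex} needs a compact quotient.

\emph{Landau's constant.} Our deformations move one part of the Riemann surface
independently of the other sheets over the same points. This is not allowed in
Landau's problem, so the argument says nothing about Rademacher's conjectured
value.

\end{document}
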